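\documentclass[aps,pra,onecolumn,notitlepage,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Rc}{R^{\rm cr}}
\newcommand{\Rl}{R^{\rm lg}}
\newcommand{\Dx}{D_{\rm ex}}
\newcommand{\He}{H_{\rm eff}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Rigorous bounds on the lifetime of doublons in and near a Mott insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lower bounds on the lifetime of doublons in the Fermi-Hubbard model
with repulsion $U$ much larger than the hopping $J$. General prethermalization
theorems give a lifetime exponential in $U/J$. We show that in a Mott insulator
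it is at least exponential in $U^2/J^2$. This holds in every dimension,
uniformly in the volume, and for every state of the spins. It also holds for
the exact half-filled Gibbs states from zero temperature up to temperatures of
order $J$. At higher temperatures, with a density $\delta$ of holes and
doublons, the exponent is at least of order
$\min\{U^2/J^2,(U/J)\ln(e/\delta)\}$. The proof constructs a quasi-local unitary
transformation after which every decay process involves at least of order $U/J$
holes and doublons, or at least of order $U^2/J^2$ sites.
\end{abstract}

\maketitle

An isolated quantum system reaches equilibrium only as fast as its slowest
excitations can give up their energy. When one excitation carries much more
energy than any local degree of freedom can accept, relaxation requires many
particles to act together. Its rate then depends on very high orders of
perturbation theory, where approximations are hard to control.

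The standard example is a doubly occupied site, or doublon, in the Fermi-Hubbard
model. Strohmaier \emph{et al.} and Sensarma \emph{et al.}\
\cite{Strohmaier,Sensarma} measured its lifetime in an optical lattice and
computed it by a diagrammatic resummation. For a compressible background they
found a lifetime exponential in $U/J$. They also gave a scaling argument that in
a Mott insulator, where only the spins can absorb energy, the exponent should be
$U^2/J^2$ up to a logarithm. Decay into spin excitations was later studied for
photoexcited cuprates \cite{Lenarcic}, and a recent cooling proposal relies on
the $U^2/J^2$ law \cite{Steiner}.

Rigorous work has reached the first of these two scales. Abanin, De Roeck, Ho
and Huveneers \cite{ADHH} constructed a dressed doublon number that is nearly
conserved up to times $\exp[c(U/J)/\ln^3(U/J)]$. Gallone \cite{Gallone} recently
removed the logarithm from their general theorem, and Yin and Lucas
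\cite{YinLucas} obtained stretched exponential times for general gapped systems.
These results see the hopping only through its local norm. They cannot
distinguish an insulator from a metal, and to our knowledge no exponent growing
faster than $U/J$ has been proved in two or more dimensions.

Here we prove bounds that depend on the background. With $\tau$ the doublon
lifetime and $c>0$ independent of the volume, we obtain four results.
(i) In a Mott insulator with an arbitrary spin state and up to $cU/J$ holes and
doublons, $\ln(J\tau)\ge cU^2/J^2$.
(ii) In the exact Gibbs state at temperature $T\ge0$ and chemical potential
$0\le\mu\le U$,
\begin{equation}
\ln(J\tau)\ge c\,\frac UJ\left[1+\frac{\min(\mu,U-\mu)}{\max(T,J)}\right].
\label{eq:main}
\end{equation}
At half filling, $\mu=U/2$, this is of order $U^2/J^2$ for all $T\lesssim J$.
(iii) Analogous bounds hold for a finite density of excess doublons in
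quasi-equilibrium.
(iv) If $T$ exceeds a fixed multiple of $J$, the exponent in (ii) and (iii) is at
least $c\min\{U^2/J^2,(U/J)\ln(e/\delta)\}$, where $\delta$ is the density of
holes and doublons.

Section~\ref{sec:scales} explains the origin of these scales, and
Section~\ref{sec:model} sets up the formalism and defines the lifetime.
Section~\ref{sec:nf} contains the central construction.
Section~\ref{sec:rate} turns it into bounds on the dynamics. The lifetime
theorems are stated, proved and compared with earlier work in
Section~\ref{sec:results}, and Section~\ref{sec:concl} lists what remains open.
Locality and thermal estimates are proved in two appendices.

\section{Decay channels and their scales}
\label{sec:scales}

Let $\Lambda$ be a finite box in $\mathbb Z^d$ with open or periodic boundaries,
let $z=2d$, and set $\hbar=k_B=1$. The Hamiltonian is
\begin{equation}
H=UD+K,\qquad D=\sum_x n_{x\up}n_{x\dn},\qquad
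K=\sum_{\langle xy\rangle}h_{xy},\qquad
h_{xy}=-J\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+{\rm H.c.}).
\end{equation}
We call an empty or doubly occupied site a \emph{carrier}. The projector on a
carrier at $x$ is $q_x=(n_{x\up}+n_{x\dn}-1)^2$, and $p_x=1-q_x$. If $N$ is the
particle number and $N_h$ the number of empty sites, the number of carriers is
\begin{equation}
Q=\sum_xq_x=D+N_h=2D-N+|\Lambda|.
\label{eq:Q}
\end{equation}

The following energy count, which extends that of Ref.~\cite{Sensarma}, serves
only as motivation. A carrier can absorb an energy of order $J$, and a spin an
energy of order $J^2/U$. A decay therefore needs about $k\sim U/J$ carriers or
about $k^2$ spins. At carrier density $\delta$, the first channel should be
suppressed by $\delta^{ck}$ and the second by $e^{-ck^2}$.

The obstacle to a proof is that perturbation theory creates virtual carriers
everywhere, and these move on the scale $J$. In the usual estimates, commuting a
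term on $L$ sites with $K$ costs a factor $LJ/U$, so the expansion must stop at
$L\sim k$. To reach $L\sim k^2$ we will record how many carriers each term
requires.

\section{Model of the doublon and its background}
\label{sec:model}

Below, $C$ and $c$ are positive constants that may change from line to line.
Unless stated otherwise they depend only on $d$.

\subsection{Counting carriers}

A \emph{label} is a triple $\alpha=(X,A,B)$, with $X\subset\Lambda$ connected and
$A,B\subset X$. An operator $O$ has label $\alpha$ if it is supported in $X$,
commutes with $N$, and satisfies at each site
\begin{equation}
\begin{array}{lll}
O=q_xOq_x&\text{for }x\in A\cap B&(\text{type }n),\\
O=q_xOp_x&\text{for }x\in A\setminus B&(\text{type }+),\\
O=p_xOq_x&\text{for }x\in B\setminus A&(\text{type }-),\\
Oq_x=q_xO\quad&\text{for }x\notin A\cup B\quad&(\text{type }\circ).
\end{array}
\end{equation}
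Thus $O$ requires carriers on $B$ and leaves carriers on $A$. Put
\begin{equation}
m=\tfrac12(|A|-|B|),\qquad j=\max(|A|,|B|)=|A|-m+|m|=|B|+m+|m|.
\label{eq:mj}
\end{equation}
By Eq.~(\ref{eq:Q}), $[D,O]=mO$, so $m$ is an integer if $O\ne0$. The adjoint has
label $(X,B,A)$.

In a product, type $\circ$ acts as a unit at each site. The only other products
that can be nonzero are $(n,n)\to n$, $(n,+)\to+$, $(-,n)\to-$, $(+,-)\to n$ and
$(-,+)\to\circ$. Hence, if $X_1\cap X_2\neq\emptyset$, a nonzero product $O_1O_2$
has the label
\begin{equation}
\alpha_1\alpha_2=\big(X_1\cup X_2,\;A_1\cup(A_2\setminus B_1),\;
B_2\cup(B_1\setminus A_2)\big).
\label{eq:prod}
\end{equation}
The last two unions are disjoint, and $m=m_1+m_2$. If $X_1\cap X_2=\emptyset$ the
operators commute, since both are even in the fermions.

An \emph{interaction} $\Phi$ is a family of operators $\Phi_\alpha$, one for each
label. We use the same symbol for their sum, and call $\Phi$ Hermitian if
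$\Phi_{(X,B,A)}=\Phi_{(X,A,B)}^\dagger$. The commutator
$\ad_\Phi\Psi=[\Phi,\Psi]$ is the interaction obtained by assigning each product
of overlapping terms the label (\ref{eq:prod}). It is bilinear and antisymmetric,
and $[\Phi,\Psi]^\dagger=[\Psi^\dagger,\Phi^\dagger]$. We also set
$[D,\Phi]_\alpha=m\Phi_\alpha$.

A hop flips $q$ on both of its sites. This gives the familiar decomposition
$K=K_0+K_++K_-$ \cite{MGY}. The terms of $K_+=K_-^\dagger$ are
$q_xq_yh_{xy}p_xp_y$ and have $m=1$. The terms of $K_0$, one for each ordered pair
of neighbors, are
\begin{equation}
t_{xy}=q_xp_yh_{xy}p_xq_y,\qquad\text{with label }(\{x,y\},\{x\},\{y\})
\text{ and }\|t_{xy}\|\le2J .
\end{equation}

\subsection{Norms}

For a weight $w\ge0$ on labels, let
\begin{equation}
\|\Phi\|_w=\max_x\sum_{\alpha:\,x\in X}w(\alpha)\|\Phi_\alpha\|.
\end{equation}
Suppose that $w(\alpha_1\alpha_2)\le w(\alpha_1)w(\alpha_2)$ for all nonzero
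products. In a commutator the site $x$ lies in the support of one factor, and the
other factor contains some site of that support. Summing over that site gives
\begin{equation}
\|[\Phi,\Psi]\|_w\le2\,\big\||X|\Phi\big\|_w\|\Psi\|_w
+2\,\|\Phi\|_w\big\||X|\Psi\big\|_w ,
\label{eq:count}
\end{equation}
where $|X|\Phi$ has the terms $|X|\Phi_\alpha$.

For $w=e^{\kappa|X|}G^{|m|}$ with $G\ge1$ we write $\|\Phi\|_{\kappa,G}$, and we
omit $G$ when it equals one. Since $|X|\le e^{s|X|}/(es)$, Eq.~(\ref{eq:count})
bounds $\|[\Phi,\Psi]\|_{\kappa-s,G}$ by
$(4/es)\|\Phi\|_{\kappa,G}\|\Psi\|_{\kappa,G}$ for $0<s\le\kappa$. Applying this
$l$ times with $s=1/l$, and using $(l/e)^l\le l!$, gives the standard estimate
\cite{ADHH,Gallone}
\begin{equation}
\|\ad_S^l\Phi\|_{\kappa-1,G}\le l!\,\big(4\|S\|_{\kappa,G}\big)^l\,
\|\Phi\|_{\kappa,G},\qquad\kappa\ge1.
\label{eq:nested}
\end{equation}

\subsection{Definition of the lifetime}

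The operator $D$ counts both real doublons and the virtual pairs that mediate
superexchange. As in Refs.~\cite{MGY,ADHH,Gallone}, real doublons are counted by
a dressed operator. We write $\tilde O=Y^\dagger OY$, where $Y$ is the unitary of
Theorem~\ref{thm:nf} below. The dressing changes a local operator by a relative
amount of order $J/U$.

Let $\rho$ be the background state, and let $W$ be a unitary supported on at most
$\nu_0$ sites. For example, $W=c_{x\up}+c^\dagger_{x\up}$ turns a down spin into a
doublon. Another choice exchanges a singlet on a bond with a doublon-hole pair.
The number of excess doublons at time $t$ after the excitation is
\begin{equation}
\Dx(t)=\tr\big[(\tilde W\rho\tilde W^\dagger-\rho)\,
e^{iHt}\tilde De^{-iHt}\big].
\label{eq:Dex}
\end{equation}
This is a total over the lattice and is not divided by the volume, so it detects
the decay of a single doublon. We define $\tau$ as the first time at which $\Dx$
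has changed by a fixed amount, say $1/10$.

\section{Elimination of the decay processes}
\label{sec:nf}

\begin{theorem}
\label{thm:nf}
There is $c_0>0$, depending only on $d$, with the following property. If
$k=\lfloor c_0U/J\rfloor\ge1$, there is a unitary $Y$ commuting with $N$ such that
\begin{equation}
YHY^\dagger=UD+Z+\Rc+\Rl,\qquad
\|Z-K_0\|_2+\|\Rc\|_2+\|\Rl\|_2\le CJ^2/U,
\label{eq:nf}
\end{equation}
where the three Hermitian interactions contain only the following terms:
\begin{itemize}
\item $Z$: terms with $m=0$;
\item $\Rc$ (crowded): terms with $m\ne0$, $|A|>k$, $|B|>k$ and $|X|>2k|m|$;
\item $\Rl$ (large): terms with $m\neq0$ and $|X|>k^2$.
\end{itemize}
If $O$ is supported on $\nu$ sites, then $\|\tilde O-O\|\le C\nu\|O\|J/U$.
Moreover, $Yn_{x\up}n_{x\dn}Y^\dagger=\sum_\alpha O_\alpha$ with
$\sum_\alpha e^{2|X|}\|O_\alpha\|\le C$.
\end{theorem}

We take $Y=e^{S_3}e^{S_2}e^{S_1}$. The first two factors are ordinary
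Schrieffer-Wolff rotations. The third removes all remaining unwanted terms at
once. Keeping resonant terms and cutting off large ones is in the spirit of
Nekhoroshev's normal forms \cite{Nekhoroshev}. The new ingredient is the weight
(\ref{eq:w}), which allows the cutoff to be $k^2$.

In this section we put $U=1$, $\eps=J/U$ and $G=1+k$, so that $\eps k\le c_0$ and
$\eps G\le2c_0$. The constants $C$ do not depend on $c_0$, which is chosen small
at the end.

\subsection{Two preliminary rotations}

For Hermitian $\Phi$, let $\Phi^{\rm o}$ be its part with $m\ne0$, and let
$S_\alpha=\Phi^{\rm o}_\alpha/m$. Then $S$ is anti-Hermitian,
$[S,D]=-\Phi^{\rm o}$, and
\begin{equation}
e^S(D+\Phi)e^{-S}=D+(\Phi-\Phi^{\rm o})
+\sum_{l\ge1}\frac1{l!}\ad_S^l\Big(\Phi-\frac{\Phi^{\rm o}}{l+1}\Big).
\label{eq:SW}
\end{equation}

First take $\Phi=K$, so that $S_1=K_+-K_-$ and
$[S_1,K_++K_-]=2[K_+,K_-]$. The result is $D+K_0+V_1$, with
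\begin{equation}
V_1=\sum_{l\ge1}\frac1{l!}\Big(\ad_{S_1}^lK_0
+\frac{2l}{l+1}\ad_{S_1}^{l-1}[K_+,K_-]\Big).
\end{equation}
We have $\|S_1\|_7\le C\eps$ and $\|S_1\|_{7,G}\le C\eps G\le1/8$. Both $K_0$ and
$[K_+,K_-]$ have $m=0$, so their norms do not depend on $G$. These norms are at
most $C\eps$ and $C\eps^2$. Equation~(\ref{eq:nested}), used with and without
$G$, gives
\begin{equation}
\|V_1\|_{6,G}\le C\eps,\qquad\|V_1\|_6\le C\eps^2 .
\end{equation}

Next take $\Phi=K_0+V_1$. Both $\Phi$ and its generator $S_2$ have
$\|\cdot\|_{6,G}\le C\eps$, so the series in Eq.~(\ref{eq:SW}) has
$\|\cdot\|_{5,G}\le C\eps^2$. The $m=0$ part of $V_1$ obeys the same bound,
because its norm does not depend on $G$. The Hamiltonian has become
\begin{equation}
D+K_0+V,\qquad\|V\|_{5,G}\le b:=C_1\eps^2,
\label{eq:V}
\end{equation}
with $C_1$ independent of $c_0$.

\subsection{A weight adapted to the carriers}

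Call a label \emph{removable} if $m\ne0$, $|X|\le k^2$, and at least one of the
inequalities $j<2k$ and $|X|\le2k|m|$ holds. Define $g(L)=1+L/k$,
$u=\max(2k-j,0)$, and
\begin{equation}
w(\alpha)=e^{3|X|}\,G^{|m|}\,g(|X|)^{u}\quad\text{for }|X|\le k^2,
\qquad w(\alpha)=0\quad\text{for }|X|>k^2 .
\label{eq:w}
\end{equation}
Since $g(|X|)^{2k}\le e^{2|X|}$, we have $\|V\|_w\le\|V\|_{5,G}\le b$.

The weight is designed for the following situation. A hop $t_{xy}$ can be attached
to a term in about $|X|$ ways, but all except about $j$ of them bring in a new
carrier. This can happen at most $2k$ times before $j$ reaches $2k$, and the
factor $g^u$ pays for these steps in advance. The factor $G^{|m|}$ pays for
products in which $j$ decreases.

\begin{lemma}
\label{lem:alg}
For all interactions, $\|[\Phi,\Psi]\|_w\le4k^2\|\Phi\|_w\|\Psi\|_w$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:count}) it suffices to show that
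$w(\alpha)\le w(\alpha_1)w(\alpha_2)$ for a nonzero product with label
$\alpha=\alpha_1\alpha_2$. We may assume $|X|\le k^2$, and then
$|X_1|,|X_2|\le k^2$ as well. Let $r=|m_1|+|m_2|-|m|\ge0$. Since $A\supset A_1$ and
$B\supset B_2$, Eq.~(\ref{eq:mj}) gives
\[
j-j_1\ge-m_2+|m|-|m_1|\ge-r,\qquad j-j_2\ge m_1+|m|-|m_2|\ge-r .
\]
Hence $u\le\min(u_1,u_2)+r$. Using $1\le g(|X|)\le G$ and
$g(|X|)\le g(|X_1|)g(|X_2|)$, we obtain
\[
G^{|m|}g(|X|)^u\le G^{|m|+r}g(|X|)^{\min(u_1,u_2)}
\le G^{|m_1|+|m_2|}g(|X_1|)^{u_1}g(|X_2|)^{u_2}.
\]
Together with $|X|\le|X_1|+|X_2|$, this proves the claim.
\end{proof}

For $K_0$ the factor $k^2$ can be replaced by $k$.

\begin{lemma}
\label{lem:hop}
Let $F$ have only removable terms, and let $S_\alpha=F_\alpha/m$. Then
$\|[S,K_0]\|_w\le C\eps k\|F\|_w$.
\end{lemma}

\begin{proof}
Fix a removable $\alpha$. Consider the nonzero products $t_{xy}S_\alpha$ in which
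$\{x,y\}$ meets $X$. There are at most $2z|X|$ of them. By Eq.~(\ref{eq:prod}),
their labels $\alpha'$ have $m'=m$ and $|X'|\le|X|+1$. They have $j'=j$ if
$y\in A$, and $j'=j+1$ otherwise. Since $[g(L+1)/g(L)]^{2k}\le e^2$,
\begin{equation}
w(\alpha')\le e^5g(|X|)^{u'-u}w(\alpha)\le e^5w(\alpha).
\label{eq:wprime}
\end{equation}
Suppose that $j<2k$. At most $zj\le2zk$ of the products have $y\in A$. The others
have $u'=u-1$, and $2z|X|/g(|X|)\le2zk$. Suppose instead that $|X|\le2k|m|$. Then
there are at most $4zk|m|$ products in all. In both cases
\begin{equation}
\sum_{(x,y)}w(\alpha')\le4e^5zk\,|m|\,w(\alpha).
\label{eq:hopsum}
\end{equation}

Now fix the site $x_0$ at which the norm is evaluated. By
Eq.~(\ref{eq:hopsum}), products with $x_0\in X$ contribute at most
$C\eps k\|F\|_w$, because $|m|\,\|S_\alpha\|=\|F_\alpha\|$. If
$x_0\in X'\setminus X$, then $x_0$ is one end of the hop and the other end lies
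in $X$. There are at most $2z$ such hops, and by Eq.~(\ref{eq:wprime}) they
contribute at most $C\eps\|F\|_w$. The products $S_\alpha t_{xy}$ are treated in
the same way, with $x\in B$ in place of $y\in A$.
\end{proof}

\subsection{Self-consistent equation for the last rotation}

Let $F$ be Hermitian with only removable terms, and let $S_\alpha=F_\alpha/m$.
Then $\|S\|_w\le\|F\|_w$, $[S,D]=-F$, and
\begin{align}
e^S(D+K_0+V)e^{-S}&=D+K_0-F+\Psi(F),\label{eq:last}\\
\Psi(F)&=[S,K_0]+\sum_{l\ge0}\frac{\ad_S^lV}{l!}
+\sum_{l\ge1}\frac{\ad_S^l([S,K_0]-F)}{(l+1)!}.\label{eq:Psi}
\end{align}
Let $\Pi$ keep the removable terms of an interaction. It preserves Hermiticity and
does not increase $\|\cdot\|_w$. We solve
\begin{equation}
F=\Pi\Psi(F)
\label{eq:fix}
\end{equation}
in the ball $\|F\|_w\le2b$. On removable interactions $\|\cdot\|_w$ is a norm, so
this ball is complete.

By Lemma~\ref{lem:alg}, on the ball $\ad_S$ multiplies $\|\cdot\|_w$ by at most
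$\eta=8k^2b\le8C_1c_0^2$. For two points $F,F'$ of the ball, telescoping gives
\[
\|(\ad_S^l-\ad_{S'}^l)\Phi\|_w\le4k^2l\,\eta^{l-1}\|F-F'\|_w\|\Phi\|_w .
\]
By Lemma~\ref{lem:hop}, the linear map $F\mapsto[S,K_0]$ has norm at most $Cc_0$.
Take $c_0$ so small that $Cc_0\le1$ and $\eta\le1$. The three parts of
Eq.~(\ref{eq:Psi}) then have Lipschitz constants at most
\[
Cc_0,\qquad4k^2b\,e^{\eta}\le C\eta,\qquad
\sum_{l\ge1}\frac{16k^2b\,l\eta^{l-1}+2\eta^l}{(l+1)!}\le C\eta .
\]
For small $c_0$ their sum is at most $1/2$. Since $\|\Psi(0)\|_w=\|V\|_w\le b$, the
map $\Pi\Psi$ is a contraction of the ball into itself. Let $F$ be its fixed
point and $S_3$ the corresponding generator.

The weight $w$ ignores large terms, so we bound the full result separately. Since
$F$ and $S_3$ have no large terms, $\|S_3\|_3\le\|F\|_3\le\|F\|_w\le2b$.
Equation~(\ref{eq:nested}) applied to Eq.~(\ref{eq:Psi}) then gives
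$\|\Psi(F)-F\|_2\le C\eps^2$.

By Eq.~(\ref{eq:fix}), the right side of Eq.~(\ref{eq:last}) has no removable
terms. A surviving term with $m\ne0$ and $|X|\le k^2$ therefore has $j\ge2k$ and
$|X|>2k|m|$. It follows that $2|m|<k$, and so $\min(|A|,|B|)=j-2|m|>k$. This
proves Eq.~(\ref{eq:nf}) with the stated decomposition.

Finally, $\|\tilde O-O\|\le\sum_{i=1}^3\|[S_i,O]\|\le C\nu\eps\|O\|$. The last
assertion follows by applying Eq.~(\ref{eq:nested}) to each of the three
rotations, starting from the single term $n_{x\up}n_{x\dn}$. Every term produced
contains $x$, so the norm controls their full sum. This completes the proof of
Theorem~\ref{thm:nf}. \qed

\section{Bounds on the decay rate}
\label{sec:rate}

From now on $c_0$ is fixed and $U$ is restored. In this section and in the
appendices we work in the rotated frame. There the dressed operators are $D$, $Q$
and $W$, and the Hamiltonian is
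\begin{equation}
H'=\He+R,\qquad\He=UD+Z,\qquad R=\Rc+\Rl .
\end{equation}
The effective Hamiltonian $\He$ conserves $D$ and $Q$ exactly.

For a finite sample one conclusion is immediate. The operator $\Rc$ annihilates
all states with $Q\le k$, and $\|\Rl\|\le CJ|\Lambda|e^{-2k^2}$. If such a state
has a definite doublon number, Duhamel's formula bounds the probability of finding
a different number at time $t$ by $(CJ|t||\Lambda|e^{-2k^2})^2$. We now remove the
volume factor and allow a finite density of carriers.

\subsection{Reduction to a crowding probability}

For a set $I$ of sites let $q_I=\prod_{x\in I}q_x$. Define the \emph{crowding
probability} of a state by
\begin{equation}
P(\rho)=\max_{|I|=k}\tr(\rho\,q_I),
\end{equation}
with $P=0$ if $|\Lambda|<k$. A crowded term satisfies
$\Rc_\alpha=q_A\Rc_\alpha q_B$ with $|A|,|B|>k$. By the Cauchy-Schwarz inequality,
for any operator $O$,
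\begin{equation}
|\tr\rho\Rc_\alpha|\le P(\rho)\|\Rc_\alpha\|,\qquad
|\tr\rho[\Rc_\alpha,O]|\le2P(\rho)^{1/2}\|\Rc_\alpha\|\|O\| .
\label{eq:CS}
\end{equation}

Write $O(t)$ and $O_{\rm eff}(t)$ for the Heisenberg evolutions under $H'$ and
$\He$, and put $\theta=1+J|t|$. Appendix~\ref{app:LR} shows that, for $O$
supported on $\nu$ sites, there are numbers $\lambda_\alpha(t)\in[0,1]$ with
\begin{gather}
\|[R_\alpha,O(t)]\|\le2\lambda_\alpha\|R_\alpha\|\|O\|,\label{eq:LR}\\
\sum_\alpha|m|\|\Rc_\alpha\|\lambda_\alpha^{1/2}\le CJ\nu^2\theta^de^{-k},
\qquad
\sum_\alpha|m|\|\Rl_\alpha\|\lambda_\alpha^{1/2}\le CJ\nu^2\theta^de^{-k^2}.
\label{eq:sums}
\end{gather}

\begin{lemma}
\label{lem:rate}
(a) Let $P_t$ be the larger of the crowding probabilities of $\rho$ and
$W\rho W^\dagger$ after evolution under $H'$ for a time $t$. Then
\begin{equation}
\Big|\frac{d\Dx}{dt}\Big|\le
CJ\nu_0^2\theta^d\big(e^{-k}P_t^{1/2}+e^{-k^2}\big).
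\label{eq:rate}
\end{equation}
(b) Suppose that the crowding probability of $\rho$ never exceeds $P_{\rm eff}$
under evolution with $\He$. Then, for $O$ supported on $\nu$ sites,
\begin{equation}
\big|\tr\rho\,[O(t)-O_{\rm eff}(t)]\big|\le
C\nu^2\|O\|\theta^{d+1}\big(e^{-k}P_{\rm eff}^{1/4}+e^{-k^2}\big).
\label{eq:eff}
\end{equation}
\end{lemma}

\begin{proof}
(a) Since $[\He,D]=0$,
\[
\frac{d\Dx}{dt}=-i\sum_\alpha m\tr\big[(W\rho W^\dagger-\rho)R_\alpha(t)\big].
\]
Each trace equals $\tr(\rho W^\dagger[R_\alpha(t),W])$, so by Eq.~(\ref{eq:LR}) its
modulus is at most $2\lambda_\alpha\|R_\alpha\|$. For a crowded term it is also at
most $2P_t\|R_\alpha\|$, by Eq.~(\ref{eq:CS}). We take the geometric mean of these
bounds for crowded terms, use $\lambda_\alpha\le\lambda_\alpha^{1/2}$ for large
ones, and sum with Eq.~(\ref{eq:sums}).

(b) With $\rho_s=e^{-i\He s}\rho\,e^{i\He s}$, Duhamel's formula reads
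\[
\tr\rho\,[O(t)-O_{\rm eff}(t)]
=i\int_0^tds\sum_\alpha\tr\rho_s[R_\alpha,O(t-s)] .
\]
We combine Eq.~(\ref{eq:LR}) with the second bound in Eq.~(\ref{eq:CS}) in the same
way.
\end{proof}

\subsection{Crowding in thermal backgrounds}

Let $M=\mu_dD+\mu_hN_h$ with $\mu_d,\mu_h\ge0$, and let
$\Delta=\min(\mu_d,\mu_h)$. We consider states $\rho\propto e^{-\cH/T}$ of two
kinds, with $T=0$ understood as a limit.

\emph{Equilibrium.} Here $\cH=M+Z+R$, with $\mu_d=U-\mu$ and $\mu_h=\mu$. Since
$N=|\Lambda|+D-N_h$, this $\cH$ equals $Y(H-\mu N)Y^\dagger$ up to a constant. Thus
$\rho$ is the exact Gibbs state of the Hubbard model, seen in the rotated frame.

\emph{Quasi-equilibrium.} Here $\cH=M+Z$, and $\mu_d,\mu_h$ are independent. Such a
state describes doublons and holes that have equilibrated without recombining, as
discussed in Refs.~\cite{Sensarma,Steiner}. It commutes with $\He$. In this case
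we take $W=1$.

\begin{lemma}
\label{lem:crowd}
There are $C,c>0$, depending on $d$ and $\nu_0$, such that the following holds in
both cases when $U\ge CJ$.

(a) For all $t$,
\begin{equation}
P\big(e^{-i\cH t}W\rho W^\dagger e^{i\cH t}\big)\le
\exp\Big[k\Big(C-\frac{c\,\Delta}{\max(T,J)}\Big)\Big].
\label{eq:crowd}
\end{equation}

(b) If $T\ge CJ$ and $\Delta/T\le k$, then $\tr\rho q_x\ge c\,e^{-2\Delta/T}$ for
every $x$.
\end{lemma}

The proof is in Appendix~\ref{app:thermal}. It uses detailed balance, and needs no
assumption about magnetic order or decay of correlations.

\section{Results and comparison with earlier work}
\label{sec:results}

We state the results in the original frame. The first concerns a single local
excitation.

\begin{theorem}
\label{thm:single}
There are $C,c>0$, depending only on $d$ and $\nu_0$, such that for $U\ge CJ$,
every box $\Lambda$ and every unitary $W$ on at most $\nu_0$ sites,
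\begin{equation}
|\Dx(t)-\Dx(0)|\le e^{-c\cE}\qquad\text{for all }|t|\le J^{-1}e^{c\cE}
\label{eq:life}
\end{equation}
in each of the following cases.

(a) The background $\rho$ is any state supported on $\tilde Q\le cU/J$, and
$\cE=U^2/J^2$.

(b) The background is $\rho\propto e^{-(H-\mu N)/T}$ with $T\ge0$ and
$0\le\mu\le U$, and
\[
\cE=\frac UJ\Big[1+\frac{\Delta}{\max(T,J)}\Big],\qquad\Delta=\min(\mu,U-\mu).
\]
\end{theorem}

\begin{proof}
We pass to the rotated frame.

(a) For small $c$ and large $U/J$, both $\rho$ and $W\rho W^\dagger$ are supported
on $Q<k$. Since $\He$ conserves $Q$, both have $P_{\rm eff}=0$.
Equation~(\ref{eq:eff}) with $O=q_I$ gives $P_t\le Ck^2\theta^{d+1}e^{-k^2}$.
Inserting this in Eq.~(\ref{eq:rate}) and integrating, we find
\[
|\Dx(t)-\Dx(0)|\le C\theta^{2d+2}e^{-k^2/2}.
\]

(b) Since $q_I$ commutes with $N$, it evolves in the same way under $\cH$ and
$H'$. Hence Eq.~(\ref{eq:crowd}) bounds $P_t$. Let $\xi=\Delta/\max(T,J)$. We use
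$P_t\le1$ when $\xi\le2C/c$ and Eq.~(\ref{eq:crowd}) otherwise. This gives
\begin{equation}
e^{-k}P_t^{1/2}\le e^{-k}P_t^{1/4}\le e^{-c'k(1+\xi)}.
\label{eq:combine}
\end{equation}
Also $k(1+\xi)\le Ck^2$, because $\Delta\le U/2$, so the term $e^{-k^2}$ in
Eq.~(\ref{eq:rate}) obeys a bound of the same form.

Since $k\ge c_0U/2J$, in both cases the change in $\Dx$ is at most
$C\theta^{2d+2}e^{-c''\cE}$. As $\cE\ge U/J$ is large, Eq.~(\ref{eq:life}) follows
for $c\le c''/(2d+4)$.
\end{proof}

The second result concerns a finite density of doublons. It controls the bare
double occupancy, which is the quantity measured in
Refs.~\cite{Strohmaier,Sensarma}.

\begin{theorem}
\label{thm:dens}
Let $\rho\propto Y^\dagger e^{-(Z+\mu_dD+\mu_hN_h)/T}Y$ with $T\ge0$ and
$\Delta=\min(\mu_d,\mu_h)\ge0$, and let $\rho(t)=e^{-iHt}\rho\,e^{iHt}$. If
$U\ge CJ$, then at every site
\[
\big|\tr\,[\rho(t)-\rho]\,n_{x\up}n_{x\dn}\big|\le e^{-c\cE}
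\qquad\text{for all }|t|\le J^{-1}e^{c\cE},
\]
where
\[
\cE=\min\Big\{\frac{U^2}{J^2},\
\frac UJ\Big[1+\frac{\Delta}{\max(T,J)}\Big]\Big\}.
\]
\end{theorem}

\begin{proof}
In the rotated frame the state is stationary under $\He$, and
Eq.~(\ref{eq:crowd}) bounds $P_{\rm eff}$. By Theorem~\ref{thm:nf} the observable
becomes $\sum_\alpha O_\alpha$ with $\sum_\alpha|X|^2\|O_\alpha\|\le C$. We apply
Eq.~(\ref{eq:eff}) to each term and bound $e^{-k}P_{\rm eff}^{1/4}$ as in
Eq.~(\ref{eq:combine}). The change is at most $C\theta^{d+1}e^{-c'\cE}$, and we
conclude as before.
\end{proof}

\begin{corollary}
Let $T\ge CJ$, and let $\delta=\tr(\rho\tilde Q)/|\Lambda|$ be the carrier density.
Then Theorems~\ref{thm:single}(b) and \ref{thm:dens} hold with
\begin{equation}
\cE=\min\Big\{\frac{U^2}{J^2},\ \frac UJ\ln\frac e\delta\Big\}.
\label{eq:delta}
\end{equation}
\end{corollary}

\begin{proof}
If $\Delta/T>k$, the exponents in the two theorems are at least $cU^2/J^2$.
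Otherwise Lemma~\ref{lem:crowd}(b) gives $\ln(e/\delta)\le C(1+\Delta/T)$.
\end{proof}

For an arbitrary background, the trivial bound $P_t\le1$ in Eq.~(\ref{eq:rate})
gives $\cE=U/J$. This is the scale measured in Refs.~\cite{Strohmaier,Sensarma}
and reached by the general theorem of Ref.~\cite{Gallone}. Our exponents exceed it
by a factor of order $U/J$ in the Mott insulator. At half filling with
$J\lesssim T\lesssim U$ the factor is $U/T$. In a dilute thermal gas of carriers it
is $\ln(e/\delta)$, until the spin channel takes over at
$\ln(1/\delta)\sim U/J$.

Theorem~\ref{thm:single} establishes, as a lower bound, the power $U^2/J^2$
proposed in Ref.~\cite{Sensarma}. The scaling argument given there contains a
further factor $\ln(U/J)$, which we neither prove nor exclude. A low-density
doublon decay exponent was evaluated quasiclassically for bosons by Chudnovskiy,
Gangardt and Kamenev \cite{CGK}. Equation~(\ref{eq:delta}) is a rigorous bound in a
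related regime, with the empty lattice replaced by an interacting spin background.

\section{Concluding remarks}
\label{sec:concl}

We have shown that a doublon in a Mott insulator survives for a time at least
exponential in $U^2/J^2$, and we have bounded how quickly this protection can be
lost through heating or doping. The same estimates extend the range of the
strong-coupling expansion. On states without carriers, $\He$ is a quasi-local spin
Hamiltonian. By Eq.~(\ref{eq:eff}) it reproduces the local dynamics of the
half-filled Hubbard model up to times $J^{-1}\exp(cU^2/J^2)$, at any energy
density of the spins.

Several questions remain. All our results are lower bounds on the lifetime. The
energy count of Section~\ref{sec:scales} suggests that the exponents have the right
order, up to logarithms, in $d\ge2$, but we have no matching upper bound. The
constants are not optimized, so the theorems give no numerical prediction at the
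couplings used in experiments. Finally, when the chemical potential lies inside a
Hubbard band, $\Delta$ is at most of order $J$ and Eq.~(\ref{eq:main}) gives only
the exponent $U/J$. An improvement for a lightly doped ground state would follow
from a suitable bound on the crowding of its holes.

\appendix

\section{Sums over the light cone}
\label{app:LR}

We use the Lieb-Robinson bound \cite{LR} in the form given in
Ref.~\cite{Hastings}; see Ref.~\cite{NSY} for fermions. Let a Hamiltonian consist
of arbitrary even on-site terms and an interaction with
$\max_x\sum_{\alpha:x\in X}|X|e^{{\rm diam}(X)/2}\|\Phi_\alpha\|\le v/2$. If $O_1$
is even and supported in $X$, and $O$ is supported in a set $X_0$ of $\nu$ sites,
then
\begin{equation}
\|[O_1,O(t)]\|\le2\|O_1\|\|O\|\lambda(X),\qquad
\lambda(X)=\min\big\{1,\ \nu e^{v|t|-{\rm dist}(X,X_0)/2}\big\}.
\end{equation}
The on-site terms do not enter $v$, since the interaction picture removes them
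without changing supports or norms. For connected $X$ we have
$|X|e^{{\rm diam}(X)/2}\le e^{|X|}$. By Eq.~(\ref{eq:nf}) we may therefore take
$v=CJ$ for $H'$ and $\cH$. This gives Eq.~(\ref{eq:LR}), with
$\lambda_\alpha=\lambda(X)$.

We have $\lambda(X)=\max_{x\in X}\lambda(\{x\})$. A ball of radius $r$ contains at
most $C(1+r)^d$ sites, so
\[
\sum_x\lambda(\{x\})^{1/2}\le\nu^{1/2}\sum_{y\in X_0}\sum_x
\min\big\{1,e^{v|t|/2-{\rm dist}(x,y)/4}\big\}\le C\nu^2\theta^d .
\]
Crowded terms have $|X|>k$, large terms have $|X|>k^2$, and always
$|m|\le e^{|X|}$. Equation~(\ref{eq:nf}) thus gives, for every $x$,
\[
\sum_{\alpha:x\in X}|m|\|\Rc_\alpha\|\le CJe^{-k},\qquad
\sum_{\alpha:x\in X}|m|\|\Rl_\alpha\|\le CJe^{-k^2}.
\]
Combining the last two displays proves Eq.~(\ref{eq:sums}).

\section{Detailed balance and the crowding probability}
\label{app:thermal}

The idea is that removing $k$ carriers lowers the energy by about $k\Delta$, which
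is rarely possible in a thermal state. We control the energy transfer by evolution
in imaginary time, as in Refs.~\cite{ADH,AKL}, together with an energy filter of
the kind used in Ref.~\cite{Hastings}.

\subsection{Energy transferred by a local operator}

\begin{lemma}
\label{lem:filter}
There is $s_0=c_1/J$, with $0<c_1\le1$ depending only on $d$, such that the
following holds. Let $O$ be supported on $\nu$ sites, with $\|O\|\le1$ and
$[M,O]=EO$, and let $\Omega\ge J$. Then there is an operator $O'$ with
$\|O'\|\le C$ that changes the eigenvalue of $\cH$ only by amounts in
$[E-\Omega,E+\Omega]$, and
\begin{equation}
\|O-O'\|\le C\big(e^{\nu-s_0\Omega/2}+\nu^2e^{-k^2}\big).
\label{eq:filter}
\end{equation}
In quasi-equilibrium the last term is absent.
\end{lemma}

\begin{proof}
Let $\cH_0=M+\Phi$, where $\Phi=Z+\Rc$ in equilibrium and $\Phi=Z$ in
quasi-equilibrium. Put $\Phi(s)=e^{sM}\Phi e^{-sM}$. The terms of $Z$ commute with
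$M$. In equilibrium, a crowded term is multiplied by $e^{sUm}$. Since $|m|<|X|/2k$
and $k\ge c_0U/2J$, this factor is at most $e^{|X|}$ for $|s|\le s_0$, provided
$c_1\le c_0$. Hence $\|\Phi(s)\|_1\le\|\Phi\|_2\le CJ$.

For an operator written as $\sum_XO_X$, with $O_X$ supported in $X$, use the norm
$\sum_Xe^{\kappa|X|}\|O_X\|$ with $0\le\kappa\le1$. As in the derivation of
Eq.~(\ref{eq:nested}), a commutator with $\Phi(s)$ costs a factor
$(2l/e)\|\Phi(s)\|_1$ if $\kappa$ is lowered by $1/l$. Going from $\kappa=1$ to
$\kappa=0$ in $l$ steps gives
\[
\|\ad_{\Phi(s_1)}\cdots\ad_{\Phi(s_l)}O\|\le e^\nu\,l!\,(CJ)^l .
\]
Let $\cL=\ad_{\cH_0}-E$. The Dyson series for
$e^{s\cL}O=e^{s\ad_{\cH_0}}e^{-s\ad_M}O$ consists of these commutators, integrated
over simplices of volume $|s|^l/l!$. For small $c_1$ we obtain
\begin{equation}
\|e^{\pm s_0\cL}O\|\le2e^\nu .
\label{eq:imag}
\end{equation}

Fix a smooth function $f$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes
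outside $[-1,1]$. Define
\[
O'=f\big((\ad_\cH-E)/\Omega\big)O,\qquad O_0'=f(\cL/\Omega)O .
\]
Then $O'$ has the required energy transfers. Writing
$f(\omega)=\int\varphi(t)e^{i\omega t}dt$ with $\varphi$ a Schwartz function, we
have
\[
O'=\int dt\,\Omega\varphi(\Omega t)\,e^{-iEt}e^{i\cH t}Oe^{-i\cH t},
\]
so $\|O'\|\le C$. The same formula with $\cH_0$ gives $O'_0$. In quasi-equilibrium
$O'=O_0'$. In equilibrium $\cH-\cH_0=\Rl$. By Duhamel's formula and
Appendix~\ref{app:LR}, the two evolutions of $O$ then differ by at most
$C\nu^2\theta^{d+1}e^{-k^2}$. Since $\Omega\ge J$, integration gives
$\|O'-O'_0\|\le C\nu^2e^{-k^2}$.

It remains to compare $O_0'$ with $O$. We have
\[
O-O'_0=h(s_0\cL)\cosh(s_0\cL)\,O,\qquad
h(y)=\frac{1-f(y/s_0\Omega)}{\cosh y}.
\]
The function $h$ vanishes for $|y|\le s_0\Omega/2$, and $s_0\Omega\ge c_1$. The
$L^2$ norms of $h$ and $h'$ are therefore at most $Ce^{-s_0\Omega/2}$. By the
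Cauchy-Schwarz inequality and Plancherel's theorem, so is the $L^1$ norm of the
Fourier transform of $h$. Since $e^{it\cL}$ preserves operator norms,
Eq.~(\ref{eq:imag}) gives $\|O-O_0'\|\le Ce^{\nu-s_0\Omega/2}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:crowd}}

Write $\|O\|_\rho^2=\tr\rho\,O^\dagger O$. In an eigenbasis of $\cH$, with
Boltzmann weights $\rho_i$, detailed balance takes the form
\begin{equation}
\|O\|_\rho^2=\sum_{i,i'}\rho_i|O_{i'i}|^2,\qquad
\|O^\dagger\|_\rho^2=\sum_{i,i'}\rho_i\,e^{-(E_{i'}-E_i)/T}|O_{i'i}|^2 .
\label{eq:KMS}
\end{equation}

(a) If $\Delta/J$ is below any fixed constant, Eq.~(\ref{eq:crowd}) is trivial for
large enough $C$. We may therefore assume that $\Omega:=k\Delta/4\ge\nu_0U$, and
also that $\nu_0\le k$.

The operators $c_{x\up}n_{x\dn}$ and $c^\dagger_{x\up}(1-n_{x\dn})$ remove a doublon
and a hole, respectively. Choosing one of them at each site of $I$ and taking the
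product gives $2^k$ operators $O$ of norm one, with
\[
q_I=\sum_OO^\dagger O,\qquad[M,O]=E_OO,\qquad E_O\le-k\Delta .
\]
The expectation of $q_I$ in the state of Eq.~(\ref{eq:crowd}) is
$\sum_O\|O(t)W\|_\rho^2$, where now $O(t)=e^{i\cH t}Oe^{-i\cH t}$.

In equilibrium the on-site values of $M$ lie in $[0,U]$. Thus $W$ is a sum of at
most $9^{\nu_0}$ eigenoperators of $\ad_M$ with the same support, norms at most
one, and $|E|\le\nu_0U$. Let $W'$ be the sum of their approximants from
Lemma~\ref{lem:filter}. In quasi-equilibrium put $W'=1$. The product $O'(t)W'$
has norm at most $C$, and it lowers the energy by at least
$k\Delta-2\Omega-\nu_0U\ge\Omega$. By Eq.~(\ref{eq:KMS}),
$\|O'(t)W'\|_\rho^2\le Ce^{-\Omega/T}$. Adding the errors (\ref{eq:filter}), we
obtain
\[
\sum_O\|O(t)W\|^2_\rho\le
C\,2^k\big(e^{-k\Delta/4T}+e^{2k-c_1k\Delta/4J}+k^4e^{-2k^2}\big).
\]
The last term occurs only in equilibrium. There $\Delta\le U/2$, so
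$k^2\ge c_0k\Delta/J$. This proves Eq.~(\ref{eq:crowd}).

(b) Take $T\ge4/s_0$. We may assume $\tr\rho q_x\le1/2$, so that one of the two spin
states at $x$ has probability at least $1/4$. Let $O$ be the on-site operator of
norm one that converts this spin state into the carrier of cost $\Delta$. Then
\[
[M,O]=\Delta O,\qquad\|O\|_\rho\ge\tfrac12,\qquad
\|O^\dagger\|_\rho^2\le\tr\rho q_x .
\]
Apply Lemma~\ref{lem:filter} with $\Omega=\Delta+C_2T$, so that
$C_2\le\Omega/T\le k+C_2$. Choosing first $C_2$ and then $U/J$ large, we have
\[
\|O-O'\|\le C\big(e^{-2\Omega/T}+e^{-k^2}\big)\le\tfrac18e^{-\Omega/T}.
\]
The operator $O'$ raises the energy by at most $2\Omega$. Equation~(\ref{eq:KMS})
gives $\|O'^\dagger\|_\rho\ge e^{-\Omega/T}\|O'\|_\rho\ge\frac38e^{-\Omega/T}$.
Therefore $\|O^\dagger\|_\rho\ge\frac14e^{-\Omega/T}$, and
$\tr\rho q_x\ge\frac1{16}e^{-2C_2}e^{-2\Delta/T}$. \qed

\end{document}
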